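\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ss}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Lipschitz Dependence in Hydrodynamic Systems without Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Constantin and La on existence and
Lipschitz dependence in path space for the Oldroyd-B system with H\"older
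continuous stress. The velocity is written as the projection of a solution of
the heat equation. In Lagrangian variables the projection is a Neumann series,
and the problem becomes a contraction in a Banach algebra.
\end{abstract}

\section{Introduction}

In many models of complex fluids, a viscous incompressible flow carries a stress
which does not diffuse, and the stress in turn drives the flow. Translation is
not continuous in $C^\alpha$, so H\"older continuous stresses $\sigma$ belonging
to different flows are best compared through the Lagrangian variable
$\tau=\sigma\circ X$, where $X$ is the flow map. This variable obeys an ODE. The
price is that each nonlocal operator $\mathbb K$ in the problem is replaced by
\[
\tau\mapsto\big(\mathbb K(\tau\circ X^{-1})\big)\circ X,
\]
whose dependence on $X$ has to be controlled without loss of derivatives.

Constantin \cite{C} approached this by differentiating along families of flows
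and estimating the resulting commutators. For the coupling with the
Navier-Stokes equations the argument was corrected by Constantin and La
\cite{CL}, who obtained local existence and Lipschitz dependence for velocities
in $C^{1+\alpha}\cap W^{1,p}$ and stresses in $C^\alpha\cap L^p$. Their proof,
the only one known to us, rests on three commutator estimates, one for singular
integrals and two for parabolic operators, and on bounds for heat kernels
evaluated along particle paths.

We prove the same theorem with none of these estimates. The velocity is written
as $u=\HH w$, where $\HH$ is the Leray projector and $w$ solves a forced heat
equation with no constraint. In Lagrangian variables the heat equation is a small
perturbation of itself, and the projector is given by a Neumann series in
$\na X-I$. The resulting system contains no compositions, only products and
operators with constant coefficients, and all of these act on one Banach algebra
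of paths. Incompressibility need not be preserved by the iteration, because it
holds automatically at the fixed point. Beyond calculus and the contraction
principle, we use only the $L^p$ boundedness of the Riesz transforms for
$1<p<\infty$ \cite{S}, with the Helmholtz decomposition it implies, and the
uniqueness of bounded weak solutions of the Cauchy problem for the heat equation.

The ingredients have a history, and what we contribute is their combination. The
field $w$ is the gauge variable of E and Liu \cite{EL}, a relative of the
variable of Oseledets \cite{O}. Smooth dependence of the conjugated projector on
$X$ goes back to Ebin and Marsden \cite{EM}, and the Lagrangian div-curl system
for the Euler equations was solved by power series in H\"older algebras by Frisch
and Zheligovsky \cite{FZ}. Our algebra of paths is one of the weighted H\"older
spaces of the theory of analytic semigroups \cite[Chapter 4]{L}.
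Lemmas~\ref{holder} and~\ref{heat} are classical, and their proofs are included.
Contraction in Lagrangian variables was used to get Lipschitz dependence for
viscous fluids in Besov spaces by Danchin and Mucha \cite{DM} and Danchin
\cite{D}. Perturbing the Stokes system as in \cite{DM} would here require the
product of $(\na X)^{-1}$, of regularity $\alpha$, with $\pa_t^2X$, of regularity
$\alpha-1$, and such products are in general undefined for $\alpha\le\frac12$.
Guo \cite{G} recently overcame the analogous obstruction in critical Besov spaces
by a compensated product estimate. With the gauge variable this product never
arises. We also mention that McOwen and Topalov \cite{MT} proved analytic
dependence of the conjugated heat semigroup on the diffeomorphism in weighted
Sobolev spaces.

The system we treat is the Oldroyd-B model in $\Rr^d$,
\begin{equation}\label{sys}
\left\{
\begin{gathered}
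\pa_tu-\nu\Delta u=\HH\dv(\sigma-u\otimes u),\qquad \dv u=0,\\
\pa_t\sigma+u\cdot\na\sigma=\T(\na u,\sigma),\\
u(0)=u_0,\qquad\sigma(0)=\sigma_0,
\end{gathered}
\right.
\end{equation}
where $\HH=I+R\otimes R$, the $R_j$ are the Riesz transforms, $\nu,k,\rho K$ are
positive constants, and
\[
\T(g,\tau)=g\tau+\tau g^T-2k\tau+2\rho K(g+g^T).
\]
Non-resistive MHD is covered by the same proof (Remark~\ref{mhd}).

\section{The Lagrangian formulation}

Our conventions are $(\na u)_{ij}=\pa_ju_i$, $(\dv f)_i=\sum_j\pa_jf_{ij}$ and
$(w\otimes u)_{ij}=w_iu_j$. Compositions and inverses of maps are taken in space
at fixed time. All functions are jointly measurable, and time integrals are taken
pointwise in space. We write $P_t=e^{\nu t\Delta}$ and
\[
(\LL u_0)(t)=P_tu_0,\qquad (\Ss f)(t)=\int_0^t\dv P_{t-r}f(r)\,dr .
\]
The Lagrangian form of \eqref{sys} asks for volume preserving diffeomorphisms
$X(t)$ and fields $\tau=\sigma\circ X$, $v=u\circ X$ such that
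\begin{equation}\label{lag}
\left\{
\begin{gathered}
X=\Id+\int_0^tv\,dr,\qquad
\tau=\sigma_0+\int_0^t\T\big((\na u)\circ X,\tau\big)\,dr,\\
v=\big(\LL u_0+\HH\Ss(\sigma-u\otimes u)\big)\circ X .
\end{gathered}
\right.
\end{equation}
This is the system of \cite{CL}, where $\HH\Ss$ is called $\mathbb U$ and
$\na u$ is written out by differentiating the formula for $u$. With
$C^{\alpha,p}=C^\alpha\cap L^p$ and $C^{1+\alpha,p}=C^{1+\alpha}\cap W^{1,p}$,
normed as in Section~\ref{ops}, the path space is
\[
\mathcal P_T=Lip(0,T;C^{1+\alpha,p})\times Lip(0,T;C^{\alpha,p})
\times L^\infty(0,T;C^{1+\alpha,p}).
\]
Throughout, constants may depend on $d,\alpha,p,\nu,k,\rho K$.

\begin{theorem}[Constantin and La \cite{CL}]\label{main}
Let $0<\alpha<1$, $1<p<\infty$ and $D>0$. There are $T_0>0$ and $C>0$, depending
on $D$, with the following properties. If $\dv u_0=0$ and
$\norm{u_0}_{1+\alpha,p}+\norm{\sigma_0}_{\alpha,p}\le D$, then \eqref{lag} has a
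solution with $\norm{(X-\Id,\tau,v)}_{\mathcal P_{T_0}}\le C$. The solutions
issuing from two such pairs of data satisfy
\begin{equation}\label{lip}
\norm{(X_2-X_1,\tau_2-\tau_1,v_2-v_1)}_{\mathcal P_{T_0}}
\le C\big(\norm{u_{0,2}-u_{0,1}}_{1+\alpha,p}
+\norm{\sigma_{0,2}-\sigma_{0,1}}_{\alpha,p}\big).
\end{equation}
For every $T>0$, a solution with $(X-\Id,\tau,v)\in\mathcal P_T$ is determined by
its data.
\end{theorem}

To prove the theorem we leave the projector out of the Duhamel formula and
consider
\begin{equation}\label{w}
w=\LL u_0+\Ss(\sigma-u\otimes u),
\end{equation}
so that the last equation of \eqref{lag} reads $u=\HH w$. Our unknown is
$z=(Y,\tau,m)$, where $Y=X-\Id$ and $m=w\circ X$. We use the notation
\begin{equation}\label{coef}
\begin{gathered}
F=\na X,\qquad A=F^{-1},\qquad B=\nu(AA^T-I),\qquad
\HH_Xm=\big(\HH(m\circ X^{-1})\big)\circ X,\\
\Sigma=\big(\tau+(m-v)\otimes v\big)A^T,\qquad N=(\na m)B+\Sigma .
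\end{gathered}
\end{equation}
When $|\na Y|\le\frac12$, the map $X(t)$ is a $C^1$ diffeomorphism of $\Rr^d$,
and both it and its inverse have Lipschitz constant at most $2$. Composition with
either map is then bounded in $C^\alpha$ and in $L^p$.

\begin{lemma}\label{change}
Let $v\in L^\infty(0,T;C^{1+\alpha})$ and $X=\Id+\int_0^tv\,dr$. Assume that
$|F-I|\le\frac12$ and that $u=v\circ X^{-1}$ is divergence-free. Let
$\tau=\sigma\circ X$ be bounded. Let $m=w\circ X$ be bounded and continuous on
$\Rr^d\times(0,T]$, and $C^1$ in space with bounded gradient. Then \eqref{w} is
equivalent to
\begin{equation}\label{m}
m=\LL u_0+\Ss N.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pa_tF=((\na u)\circ X)F$, Liouville's formula gives $\det F=1$. By
uniqueness for the heat equation, \eqref{w} holds if and only if
\[
\int u_0\cdot\varphi(0)+\iint w\cdot(\pa_t\varphi+u\cdot\na\varphi)
=\iint\big(\nu\na w+\sigma+(w-u)\otimes u\big):\na\varphi
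\]
for all smooth $\varphi$ with compact support in $\Rr^d\times[0,T)$. Here we have
added $\iint(w\otimes u):\na\varphi$ to both sides of the usual weak form. By
mollification we may equally use all Lipschitz $\varphi$ with such support. This
class is mapped onto itself by $\varphi\mapsto\psi=\varphi\circ X$, because
$(a,t)\mapsto(X(a,t),t)$ is bi-Lipschitz. Almost everywhere,
$(\pa_t\varphi+u\cdot\na\varphi)\circ X=\pa_t\psi$,
$(\na\varphi)\circ X=(\na\psi)A$ and $(\na w)\circ X=(\na m)A$. The substitution
$x=X(a,t)$ therefore turns the identity into
\[
\int u_0\cdot\psi(0)+\iint m\cdot\pa_t\psi=\iint(\nu\na m+N):\na\psi,
\]
which is the weak form of \eqref{m}.
\end{proof}

We shall accordingly look for a fixed point of
\begin{equation}\label{Phi}
\Phi(Y,\tau,m)=\Big(\int_0^tv\,dr,\ \
\sigma_0+\int_0^t\T\big((\na v)A,\tau\big)\,dr,\ \ \LL u_0+\Ss N\Big),
\qquad\text{where }v=\HH_Xm .
\end{equation}

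\section{Functions and operators}\label{ops}

Vectors and matrices carry the Euclidean norm, and $[h]_\alpha$ is the H\"older
seminorm. We set
\[
\norm h_{C^\alpha}=\norm h_{L^\infty}+[h]_\alpha,\qquad
\norm h_{\alpha,p}=\norm h_{C^\alpha}+\norm h_{L^p},\qquad
\norm h_{1+\alpha,p}=\norm h_{\alpha,p}+\norm{\na h}_{\alpha,p}.
\]
The last norm is equivalent to the one in \cite{CL}. As there, the $L^\infty$
norm of a path is a supremum over all times, and its $Lip$ norm is this supremum
plus its Lipschitz constant.

Let $0<T\le1$. No constant below depends on $T$. We denote by $\E$ the Banach
space of paths $f:(0,T]\to C^{\alpha,p}$ with finite norm
\[
\norm f_\E=\sup_{0<t\le T}\norm{f(t)}_{\alpha,p}
+\sup_{0<s<t\le T}\Big(\frac t{t-s}\Big)^{1/2}\norm{f(t)-f(s)}_{\alpha,p},
\]
and by $\E^1$ the space with norm $\norm f_{\E^1}=\norm f_\E+\norm{\na f}_\E$.
The weight accommodates the heat flow, which need not be continuous in $C^\alpha$
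at $t=0$. The product rule for differences gives
$\norm{h_1h_2}_{\alpha,p}\le\norm{h_1}_{C^\alpha}\norm{h_2}_{\alpha,p}$ and then
\[
\norm{f_1f_2}_\E\le\norm{f_1}_\E\norm{f_2}_\E .
\]
Any bounded operator in $C^{\alpha,p}$ acts in $\E$ with the same bound.

\begin{lemma}\label{holder}
The operator $\na\Ss$ is bounded in $L^\infty(0,T;C^\alpha)$, and the operators
$R_iR_j$ are bounded in $C^{\alpha,p}$.
\end{lemma}

\begin{proof}
Let $[h_r]_\alpha\le1$ for $r>0$, and put $q_r=\pa_i\pa_jP_rh_r$. Derivatives of
the heat kernel have integral zero, so scaling gives $|q_r|\le Cr^{\alpha/2-1}$
and $|\na q_r|\le Cr^{(\alpha-3)/2}$. Hence
\[
\int_0^1|q_r(x)|\,dr\le C,\qquad
\int_0^\infty|q_r(x)-q_r(y)|\,dr\le C|x-y|^\alpha,
\]
where the second integral is split at $r=|x-y|^2$. For the first claim take $h_r$
to be an entry of $f(t-r)$ when $r<t$, and zero otherwise. These bounds also
justify differentiating $\Ss f$ under the integral. For the second claim take
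$h_r=h$, so that $R_iR_jh=\nu\int_0^\infty q_r\,dr$, and use in addition
$|q_r|\le Cr^{-1-d/(2p)}\norm h_{L^p}$ for $r>1$ and the $L^p$ bound for
$R_iR_j$.
\end{proof}

\begin{lemma}\label{heat}
There is $C_0\ge1$ such that
\begin{gather}
\norm{\LL h}_\E\le C_0\norm h_{\alpha,p},\label{h1}\\
\Big\lVert\int_0^tf\,dr\Big\rVert_\E,\ \ \norm{\Ss f}_\E
\le C_0\sqrt T\,\norm f_{L^\infty(0,T;C^{\alpha,p})},\label{h2}\\
\norm{\na\Ss f}_\E\le C_0\norm f_\E .\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $\norm\cdot$ is the norm, or the operator norm, in $C^{\alpha,p}$.
Let $0<s<t$ and $\ell=t-s$. For $j=0,1,2$ we have
\begin{equation}\label{ker}
\norm{\na^jP_t}\le Ct^{-j/2},\qquad
\norm{\na^j(P_t-P_s)}\le Cs^{-j/2}\,\frac\ell t .
\end{equation}
The first bound, valid for every $j$, is the $L^1$ norm of the kernel. It implies
the second directly if $s<t/2$, and by integration of $\pa_tP_t=\nu\Delta P_t$ if
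$s\ge t/2$. The case $j=0$ gives \eqref{h1}.

For \eqref{h2}, assume $\sup\norm{f(t)}\le1$. The bound for $\int_0^tf\,dr$ is
immediate. By \eqref{ker}, $\norm{\Ss f(t)}\le C\sqrt t$ and
\[
\norm{\Ss f(t)-\Ss f(s)}\le C\int_s^t\frac{dr}{\sqrt{t-r}}+CJ\le C\sqrt\ell,
\qquad\text{where }
J=\int_0^s\frac{\ell\,dr}{(t-r)\sqrt{s-r}}\le\pi\sqrt\ell .
\]

For \eqref{h3}, assume $\norm f_\E\le1$, and put $G_t=\na\dv P_t$ and
$W_t=\int_0^tG_r\,dr$. Since $\nu\int_0^t\pa_i\pa_jP_r\,dr=R_iR_j(I-P_t)$,
Lemma~\ref{holder} and \eqref{ker} give $\norm{W_t}\le C$ and
$\norm{W_t-W_s}\le C\ell/t$. Thus
\[
\na\Ss f(t)=W_tf(t)+\int_0^tG_{t-r}\big(f(r)-f(t)\big)\,dr
\]
has norm at most $C+C\int_0^t(t(t-r))^{-1/2}dr\le C$. This also controls the
weighted difference when $s<t/2$. When $s\ge t/2$ we write
\begin{align*}
\na\Ss f(t)-\na\Ss f(s)={}&(W_t-W_s)f(s)+W_\ell\big(f(t)-f(s)\big)
+\int_s^tG_{t-r}\big(f(r)-f(t)\big)\,dr\\
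&+\int_0^s(G_{t-r}-G_{s-r})\big(f(r)-f(s)\big)\,dr .
\end{align*}
Each of the first three terms has norm at most $C\sqrt{\ell/t}$. By \eqref{ker},
the last has norm at most $CJ/\sqrt s\le C\sqrt{\ell/t}$.
\end{proof}

We enlarge $C_0$ so that it also bounds the norm of $\na\Ss$ in
$L^\infty(0,T;C^\alpha)$. The next lemma takes the place of the commutator
estimates for singular integrals. It does not assume that $X$ preserves volume.

\begin{lemma}\label{proj}
There is $\delta\in(0,\frac12]$ such that the following holds on the ball
$\norm Y_{\E^1}\le\delta$. The matrices $A-I$ and $B$ are bounded Lipschitz
functions of $Y$ with values in $\E$, and $C_0\norm B_\E\le\frac14$. The operator
$\HH_X$ is a bounded Lipschitz function of $Y$ in the operator norms of both $\E$
and $\E^1$.
\end{lemma}

\begin{proof}
Sums and products of bounded Lipschitz maps into a Banach algebra are bounded and
Lipschitz, and so is $Z\mapsto(I+Z)^{-1}-I=\sum_{n\ge1}(-Z)^n$ on
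$\norm Z\le\frac12$. Therefore $F-I$, $A-I$, $B$ and $\adj F-I$, where
$\adj F=(\det F)A$, are Lipschitz functions of $Y$ with values in $\E$. They
vanish at $Y=0$, so their norms are $O(\delta)$. This proves the first assertion
for small $\delta$.

Let $\QQ=I-\HH$. In $L^p$, the kernel of $\HH$ consists of the gradients and the
kernel of $\QQ$ of the divergence-free fields. Fix a time, let
$m\in C^{\alpha,p}$, and put $w=m\circ X^{-1}$, $u=\HH w$ and
$v=u\circ X=\HH_Xm$. All of these belong to $C^{\alpha,p}$. We have
$w-u=\na\phi$ with $\phi\in C^1$, and $\dv u=0$. Consequently
\begin{equation}\label{piola}
F^T(m-v)=\na(\phi\circ X),\qquad
\int(\adj F)v\cdot\na\psi\,da=\int u\cdot\na(\psi\circ X^{-1})\,dx=0
\end{equation}
for all $\psi\in C^1_c$. In other words, $\HH(F^Tv)=\HH(F^Tm)$ and
$\QQ((\adj F)v)=0$. We add these two equations and use $\HH+\QQ=I$ to get
\[
(I+\mathbb M)v=\HH(F^Tm),\qquad
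\mathbb Mv:=\HH\big((F^T-I)v\big)+\QQ\big((\adj F-I)v\big).
\]
By Lemma~\ref{holder}, the operator $\mathbb M$ in $\E$ is a Lipschitz function
of $Y$. For small $\delta$ its norm is at most $\frac12$, both in $\E$ and, at
each time, in $C^{\alpha,p}$. Hence
\[
\HH_Xm=\sum_{n\ge0}(-\mathbb M)^n\,\HH(F^Tm),
\]
which proves the assertion in $\E$. If $m\in\E^1$, then $\pa_ju=\HH\pa_jw$, and
the chain rule gives
\[
\na(\HH_Xm)=\big(\HH_X((\na m)A)\big)F,
\]
with $\HH_X$ acting on columns. The assertion in $\E^1$ thus follows from the one
in $\E$.
\end{proof}

\section{Bounds on variables and differences}

For $z=(Y,\tau,m)\in\E^1\times\E\times\E^1$ we measure everything except $\na m$
by
\[
|z|=\norm Y_{\E^1}+\norm\tau_\E+\norm m_\E .
\]
Given $\Gamma_1,\Gamma_2>0$, we work in the closed set
\[
\I=\big\{z:\ \norm Y_{\E^1}\le\delta,\quad \norm\tau_\E+\norm m_\E\le\Gamma_1,
\quad\norm{\na m}_\E\le\Gamma_2\big\}.
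\]
The quantities $v=\HH_Xm$, $\T=\T((\na v)A,\tau)$, $\Sigma$ and $N$ are functions
of $z\in\I$. A prime denotes the difference of the values at two points
$z_1,z_2\in\I$, as in $v'=v_2-v_1$.

By Lemma~\ref{proj}, $v\in\E^1$ is a bounded Lipschitz function of $z$. The
entries of $\T$ and $N$ are polynomials without constant term in the entries of
$A-I$, $\tau$, $m$, $\na m$, $v$ and $\na v$. Since $\E$ is a Banach algebra,
there is $L=L(\Gamma_1,\Gamma_2)\ge1$ such that
\begin{align}
\norm v_{\E^1}+\norm\T_\E+\norm N_\E&\le L,\label{b1}\\
\norm{v'}_{\E^1}+\norm{\T'}_\E+\norm{N'}_\E
&\le L\big(|z'|+\norm{\na m'}_\E\big).\label{b2}
\end{align}
We need more precise bounds for $N$. The term $\Sigma$ contains neither $\na m$
nor $\na v$. The assertion of Lemma~\ref{proj} in $\E$ therefore shows that
$\Sigma\in\E$ is Lipschitz with respect to $|z|$, and that
$\norm\Sigma_\E\le L_1$ with $L_1=L_1(\Gamma_1)$ independent of $\Gamma_2$. Now
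$N'=(\na m')B_2+(\na m_1)B'+\Sigma'$ and $C_0\norm B_\E\le\frac14$. After
enlarging $L$ we obtain
\begin{equation}\label{b3}
C_0\norm N_\E\le\tfrac14\Gamma_2+C_0L_1,\qquad
C_0\norm{N'}_\E\le\tfrac14\norm{\na m'}_\E+L|z'| .
\end{equation}

\section{Local existence and uniqueness}

We choose $\Gamma_1$, then $\Gamma_2$, and then $T$, so that
\begin{equation}\label{choice}
\Gamma_1\ge C_0D+1,\qquad\Gamma_2\ge2C_0(D+L_1),\qquad
C_0L\sqrt T\le\min\Big\{\delta,\frac1{16L}\Big\},
\end{equation}
and we use the equivalent norm $\norm z_*=|z|+\frac1{4L}\norm{\na m}_\E$.

\begin{theorem}\label{contr}
Assume \eqref{choice}. For data with
$\norm{u_0}_{1+\alpha,p}+\norm{\sigma_0}_{\alpha,p}\le D$, the map $\Phi$ sends
$\I$ into itself. If $\Phi_1,\Phi_2$ correspond to two such pairs of data, at
distance $D'=\norm{u_0'}_{1+\alpha,p}+\norm{\sigma_0'}_{\alpha,p}$, then
\begin{equation}\label{half}
\norm{\Phi_2(z_2)-\Phi_1(z_1)}_*\le\tfrac12\norm{z_2-z_1}_*+2C_0D'
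\qquad\text{for }z_1,z_2\in\I.
\end{equation}
\end{theorem}

\begin{proof}
Write $\tilde z=(\tilde Y,\tilde\tau,\tilde m)=\Phi(z)$. By Lemma~\ref{heat},
\eqref{b1} and \eqref{b3},
\[
|\tilde z-(0,\sigma_0,\LL u_0)|\le C_0L\sqrt T\le\delta,\qquad
\norm{\na\tilde m}_\E\le C_0D+\tfrac14\Gamma_2+C_0L_1\le\Gamma_2 .
\]
Since $\norm{\sigma_0}_\E+\norm{\LL u_0}_\E\le C_0D$, it follows that
$\tilde z\in\I$. For differences, Lemma~\ref{heat}, \eqref{b2} and \eqref{b3}
give
\begin{align*}
|\tilde z'|&\le C_0D'+\frac1{16L}\big(|z'|+\norm{\na m'}_\E\big)
\le C_0D'+\tfrac14\norm{z'}_*,\\
\frac1{4L}\norm{\na\tilde m'}_\E&\le C_0D'+\frac1{16L}\norm{\na m'}_\E
+\tfrac14|z'|=C_0D'+\tfrac14\norm{z'}_* .
\end{align*}
The sum of these inequalities is \eqref{half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} Fix $\Gamma_1$, $\Gamma_2$ and $T=T_0$ as in \eqref{choice},
depending only on $D$. By Theorem~\ref{contr} with $D'=0$, the map $\Phi$ has
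exactly one fixed point $z\in\I$. There $X=\Id+\int_0^tv\,dr$, and
$u=v\circ X^{-1}$ is divergence-free because it equals $\HH w$ with
$w=m\circ X^{-1}$. So $X$ preserves volume, and Lemma~\ref{change} yields
\eqref{w}. Applying $\HH$ and using $\HH u_0=u_0$, we obtain the last equation of
\eqref{lag}. The equation for $\tau$ holds because $(\na v)A=(\na u)\circ X$. At
$t=0$ we assign the values $(\Id,\sigma_0,u_0)$. Finally, $X-\Id$ and
$\tau-\sigma_0$ are the time integrals of $v$ and $\T$, so \eqref{b1} gives the
bound in $\mathcal P_{T_0}$.

\emph{Lipschitz dependence.} For the fixed points of $\Phi_1$ and $\Phi_2$,
\eqref{half} gives $\norm{z'}_*\le4C_0D'$. By \eqref{b2},
\[
\norm{v'}_{\E^1}+\norm{\T'}_\E\le4L^2\norm{z'}_*\le16C_0L^2D'.
\]
Since $X'=\int_0^tv'\,dr$ and $\tau'=\sigma_0'+\int_0^t\T'\,dr$, this proves
\eqref{lip}.

\emph{Uniqueness.} We show that, on a short interval, every solution in path
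space comes from a fixed point of $\Phi$. By \eqref{h2} we may shorten the
interval so that $\norm Y_{\E^1}\le\delta$, and $\tau\in\E$ because it is
Lipschitz in time. Define $w$ by \eqref{w} and put $m=w\circ X$, so that
$v=\HH_Xm$. We have $w\in\E$ by \eqref{h1} and \eqref{h2}, and
$\na w\in L^\infty(0,T;C^\alpha)$ by Lemma~\ref{holder}. With
$X_\theta=\theta X(t)+(1-\theta)X(s)$,
\[
m(t)-m(s)=\big(w(t)-w(s)\big)\circ X(t)
+\Big(\int_0^1(\na w(s))\circ X_\theta\,d\theta\Big)\big(Y(t)-Y(s)\big).
\]
The integral is bounded in $C^\alpha$, so $m\in\E$. By Lemma~\ref{proj}, $v$ and
$\Sigma$ belong to $\E$ as well. Lemma~\ref{change} gives \eqref{m}, and hence
$M=\na m\in L^\infty(0,T;C^\alpha)$ solves
\[
M-\na\Ss(MB)=\LL\na u_0+\na\Ss\Sigma .
\]
The right side lies in $\E$. The operator $M\mapsto\na\Ss(MB)$ has norm at most
$\frac14$ both in $L^\infty(0,T;C^\alpha)$ and in $\E$. The first bound shows
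that $M$ is given by the Neumann series, and the second that this series
converges in $\E$. Thus $z=(Y,\tau,m)\in\E^1\times\E\times\E^1$ and $\Phi(z)=z$.

Given two solutions with the same data, take $\Gamma_1$ and $\Gamma_2$ in
\eqref{choice} so large that both lie in $\I$, and then decrease $T$, which does
not increase any norm. By Theorem~\ref{contr} the solutions agree near $t=0$. If
they agree on $[0,t_0)$, then they agree at $t_0$ by \eqref{lag}. By the
semigroup property, $(X,\tau,v)(t_0+\cdot)\circ X(t_0)^{-1}$ solves \eqref{lag}
with data $(u(t_0),\sigma(t_0))$. This solution is again in path space, because
$X(t_0)^{-1}$ preserves volume and its gradient $(\adj F(t_0))\circ X(t_0)^{-1}$
is bounded, hence in $C^\alpha$. So the agreement extends beyond $t_0$, and
therefore to the whole interval.
\end{proof}

\begin{remark}
The Eulerian statements of \cite{CL} follow. Since $X^{-1}$ is Lipschitz in
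$(x,t)$, the stress $\sigma=\tau\circ X^{-1}$ is bounded in $C^{\alpha,p}$ and is
$\alpha$-H\"older in $(x,t)$. The change of test functions in Lemma~\ref{change}
converts the ODE for $\tau$ into the weak form of the equation for $\sigma$, and
conversely. Thus $(u,\sigma)$ is a weak solution of \eqref{sys}. It is the only
one in $L^\infty(0,T_0;C^{1+\alpha,p}\times C^{\alpha,p})$, because any such
solution, composed with its flow, solves \eqref{lag}.
\end{remark}

\begin{remark}\label{mhd}
In non-resistive MHD the stress is $b\otimes b$, where
$\pa_tb+u\cdot\na b=(\na u)b$ and $\dv b=0$. Take $\beta=b\circ X$ as the second
unknown, replace $\tau$ by $\beta\otimes\beta$ in $\Sigma$, and replace $\T$ by
$(\na v)A\beta$. These are again polynomials without constant term, so the proof
is unchanged. The ODE gives $\beta=Fb_0$, and the change of variables in
\eqref{piola} shows that $\dv b_0=0$ implies $\dv b=0$.
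\end{remark}

\begin{thebibliography}{99}

\bibitem{C} P.~Constantin, Lagrangian-Eulerian methods for uniqueness in
hydrodynamic systems, \emph{Adv. Math.} 278 (2015), 67--102.

\bibitem{CL} P.~Constantin and J.~La, Note on Lagrangian-Eulerian methods for
uniqueness in hydrodynamic systems, arXiv:1812.00039 (2018).

\bibitem{D} R.~Danchin, A Lagrangian approach for the compressible Navier-Stokes
equations, arXiv:1201.6203 (2012).

\bibitem{DM} R.~Danchin and P.~B.~Mucha, A Lagrangian approach for the
incompressible Navier-Stokes equations with variable density, \emph{Comm. Pure
Appl. Math.} 65 (2012), 1458--1480.

\bibitem{EL} W.~E and J.-G.~Liu, Gauge method for viscous incompressible flows,
\emph{Commun. Math. Sci.} 1 (2003), 317--332.

\bibitem{EM} D.~G.~Ebin and J.~Marsden, Groups of diffeomorphisms and the motion
of an incompressible fluid, \emph{Ann. of Math.} 92 (1970), 102--163.

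\bibitem{FZ} U.~Frisch and V.~Zheligovsky, A very smooth ride in a rough sea,
\emph{Comm. Math. Phys.} 326 (2014), 499--505.

\bibitem{G} M.~Guo, A compensated Piola principle for critical nondiffusive
parabolic systems, arXiv:2607.05905 (2026).

\bibitem{L} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MT} R.~McOwen and P.~Topalov, The viscosity limit of fluid flows with
growth/decay conditions at infinity, arXiv:2412.05715 (2024).

\bibitem{O} V.~I.~Oseledets, On a new way of writing the Navier-Stokes equation.
The Hamiltonian formalism, \emph{Russian Math. Surveys} 44 (1989), 210--211.

\bibitem{S} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
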